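\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\D}{{\mathcal D}}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]

\begin{document}

\title[Quantum symmetries of small homogeneous graphs]{Quantum symmetries of small homogeneous graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Banica showed that the quantum automorphism group of a homogeneous graph with at most $8$ vertices is dihedral, or corresponds to a Fuss-Catalan algebra or to $TL(2)\otimes TL(4)$. We give a short self-contained proof, without Tannakian duality, exchange relations or eigenvalues. The fixed points are found by writing down an explicit state, and a single induction on noncrossing partitions then covers both the Fuss-Catalan graphs and the cube.

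\section*{Introduction}

Wang showed in \cite{wa} that a set with $n$ points has a quantum symmetry group, strictly larger than $S_n$ when $n\geq 4$. Requiring that the edges of a graph $X$ be preserved leads to a quotient $H(X)$ of his Hopf $\C^*$-algebra. The fixed points of the tensor powers of its coaction form the planar algebra of $X$, and their dimensions are the coefficients of the Poincar\'e series. Banica \cite{ba} determined these objects for all homogeneous, that is vertex-transitive, graphs with at most $8$ vertices. The purpose of this paper is to obtain his classification by elementary means.

Most of the work in \cite{ba} goes into the Fuss-Catalan case. A correspondence between quantum groups and planar algebras is derived from Woronowicz's Tannakian duality \cite{wo}, and then Landau's presentation \cite{la} is used to recognize the algebras of Bisch and Jones \cite{bj}. The polygons and the cube need two further arguments, both spectral. A later route describes the same quantum groups by free wreath products \cite{bi}, \cite{bb}, whose planar algebras are computed by Tarrago and Wahl \cite{tw}. This route also relies on duality.

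Two observations make the proof shorter. The first is that the formula expressing the Haar state by orthogonal projections, as in Banica and Collins \cite{bc}, can be used as a definition, with the expected fixed points in place of the true ones. The resulting form is positive because it is an integral of squares, and its existence shows that there are no other fixed points.

The second is that the cube needs no separate treatment. Like the Fuss-Catalan graphs, it comes from a product of finite sets indexed by a partially ordered set. For any such product the fixed points are spanned by monotone families of noncrossing partitions. A total order gives a Fuss-Catalan algebra, and a trivial order gives a tensor product of Temperley-Lieb algebras.

What is left are the polygons, where a linear recurrence reduces everything to two rows of generators. We arrive at the following statement, which contains theorems 1 and 8.1 of \cite{ba}.

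\begin{thm}
A graph with $n\leq 8$ vertices is homogeneous exactly when it is quantum homogeneous. There are $38$ graphs of this kind, and up to complementation they are as follows.

(1) Disjoint unions of complete graphs of equal size, and the union of two squares. The planar algebra is a Fuss-Catalan algebra.

(2) The $n$-gons with $5\leq n\leq 8$, and the $8$-spoke wheel. Here $H(X)=\C(D_n)$.

(3) The cube. The planar algebra is $TL(2)\otimes TL(4)$.
\end{thm}

Besides the construction of the planar algebras which appear in the statement, we use only Gelfand's theorem, the bicommutant theorem for matrix algebras, and the Haar measure of a compact group of matrices. The comultiplication of $H(X)$ plays no role. Earlier work related to the individual steps is indicated as we go along.

\section{Formalism}

Graphs are finite, non-empty, non-colored and non-oriented, without loops or multiple edges. A square matrix $v$ over a unital $\C^*$-algebra is a magic biunitary if its entries are self-adjoint and satisfy
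\begin{equation}\label{magic}
v_{ij}v_{ik}=\delta_{jk}v_{ij},\qquad v_{ji}v_{ki}=\delta_{jk}v_{ji},\qquad \sum_jv_{ij}=\sum_jv_{ji}=1.
\end{equation}

\begin{defi}
Let $\D$ be a set of real symmetric matrices indexed by a finite set $X$. We denote by $H(X,\D)$ the universal $\C^*$-algebra generated by the entries of a magic biunitary $v$ such that $dv=vd$ for all $d\in\D$. For a graph with adjacency matrix $d$ we put $H(X)=H(X,\{d\})$.
\end{defi}

The comultiplication is $v_{ij}\mapsto\sum_k v_{ik}\otimes v_{kj}$, so it is respected by any isomorphism which matches the generators. The characters of $H(X)$ are the permutation matrices commuting with $d$, and these form the automorphism group $G$ of the graph. By Gelfand's theorem, $H(X)=\C(G)$ as soon as $H(X)$ is commutative.

Let $V_k$ be the space of complex functions on $X^k$, with the Dirac masses as orthonormal basis, so that $V_0=\C$ and $V_k=V_1^{\otimes k}$. These are the box spaces of Jones's spin planar algebra \cite{jo}, which we denote by $V(X)$. The matrix $v^{\otimes k}$ has entries $v_{IJ}=v_{i_1j_1}\ldots v_{i_kj_k}$, with $I,J\in X^k$.

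\begin{defi}
The planar algebra of $(X,\D)$ consists of the fixed point spaces
$$P_k=\Big\{\xi\in V_k\ \Big|\ \sum_Jv_{IJ}\,\xi(J)=\xi(I)1\mbox{ for all }I\Big\},$$
with the operations of $V(X)$. A graph is quantum homogeneous if $P_1$ contains only the constants.
\end{defi}

We will not need to know in advance that these spaces are stable under the planar operations. The following criterion is standard, see for instance \cite{sc} for adjacency and distance matrices.

\begin{theo}\label{level}
A magic biunitary $v$ commutes with a scalar matrix $d$ if and only if $v_{ij}v_{kl}=0$ whenever $d_{ik}\neq d_{jl}$.
\end{theo}

\begin{proof}
By (\ref{magic}) we have $v_{ij}(dv-vd)_{il}v_{kl}=(d_{ik}-d_{jl})v_{ij}v_{kl}$. This gives one implication, and summing over $j,k$ gives the other.
\end{proof}

Thus the algebra of scalar matrices commuting with $v$ is stable under applying an arbitrary function to the entries. It contains the identity $1$ and the matrix $\I$ with all entries equal to $1$.

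\begin{coro}\label{basic}
Let $X$ be a graph, with adjacency matrix $d$.

(a) The complement of $X$ has the same algebra $H(X)$, with the same matrix $v$.

(b) The $0$--$1$ matrix $d_t$ of pairs of vertices at distance $t$ commutes with $v$.

(c) If $X$ is homogeneous then it is quantum homogeneous. If it is quantum homogeneous then all vertices have the same valence and lie on the same number of triangles.
\end{coro}

\begin{proof}
The complement has adjacency matrix $\I-1-d$, which gives (a). The pairs at distance at most $t$ form the support of $(1+d)^t$, which gives (b).

Applying characters shows that elements of $P_1$ are invariant under automorphisms, whence the first part of (c). For the second, let $\xi(i)=(d^t)_{ii}$. Theorem \ref{level} applied to $d^t$ gives $v_{ij}=v_{ij}v_{ij}=0$ whenever $\xi(i)\neq\xi(j)$. Hence $\sum_jv_{ij}\xi(j)=\xi(i)1$, so $\xi$ is constant. Now take $t=2,3$.
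\end{proof}

\section{Dihedral graphs}

The $n$-gon has vertex set $\Z_n$, with $i$ joined to $i\pm1$. The $8$-spoke wheel has vertex set $\Z_8$, with $i$ joined to $i\pm1$ and to $i+4$. The first half of the next proof is Schmidt's argument for graphs of girth at least five \cite{sc}.

\begin{theo}\label{polygon}
If $X$ is the $n$-gon with $n\geq5$ then $H(X)=\C(D_n)$.
\end{theo}

\begin{proof}
Fix $j\neq k$. By theorem \ref{level} the product $v_{0j}v_{1l}v_{0k}$ vanishes unless $l$ is a common neighbor of $j$ and $k$, and there is at most one such $l$. The sum of these products over all $l$ is $v_{0j}v_{0k}=0$, so they all vanish. Therefore $v_{1l}=\sum_jv_{0j}v_{1l}v_{0j}$, which commutes with each $v_{0j}$. Thus rows $0$ and $1$ of $v$ generate a commutative algebra.

The relation $dv=vd$ can be written
$$v_{i+1,j}=v_{i,j-1}+v_{i,j+1}-v_{i-1,j},$$
so this algebra contains all the other rows. Hence $H(X)$ is commutative.
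\end{proof}

\begin{coro}\label{wheel}
If $X$ is the $8$-spoke wheel then $H(X)=\C(D_8)$.
\end{coro}

\begin{proof}
We have $(d^2)_{ij}=2$ exactly when $j=i\pm3$, and these pairs are the edges of an octagon. So $v$ commutes with the adjacency matrix of this octagon, and $H(X)$ is commutative of dimension at most $16$. The $16$ maps $i\mapsto c\pm i$ are automorphisms of $X$, and the result follows.
\end{proof}

\section{Fixed points}

Fix $(X,\D)$. Let $U:V_0\to V_1$ send $1$ to the constant function $1$, and define $M:V_2\to V_1$ by $(M\xi)(i)=\xi(i,i)$. The relations (\ref{magic}) and $dv=vd$ are precisely the entries of the equations
\begin{equation}\label{rel}
Tv^{\otimes a}=v^{\otimes b}T,
\end{equation}
where $T:V_a\to V_b$ runs over $M,M^*,U,U^*$ and the elements of $\D$.

\begin{defi}
A move is a map $V_k\to V_l$ of the form $id\otimes T\otimes id$, with $T$ as above and with any number of tensor factors on either side. We let $Q_k\subset V_k$ be the span of the vectors obtained from $1\in V_0$ by finite sequences of moves.
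\end{defi}

The next statement is known as a consequence of Tannakian duality, see theorem 6.1 of \cite{ba}, and \cite{ch}, \cite{mr}. The direct proof below has several relatives. Functionals defined by projecting onto invariants are a familiar tool in reconstruction theory \cite{bdv}, \cite{rv}. Malacarne's proof of the duality \cite{ma} uses a similar description of the relations and the bicommutant theorem, and then appeals to the general theory of compact quantum groups. Kar, Roberson, Seppelt and Zeman \cite{kr} avoid that theory in their study of quantum isomorphisms by using Choi matrices, and our positivity step is of the same kind.

\begin{theo}\label{fixed}
We have $P_k=Q_k$ for all $k$.
\end{theo}

\begin{proof}
By (\ref{rel}) moves send fixed points to fixed points, so $Q_k\subset P_k$. Let $E_k$ be the orthogonal projection of $V_k$ onto $Q_k$. We will construct a state $h$ on $H(X,\D)$ such that
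$$h(v_{IJ})=(E_k)_{IJ}\qquad(I,J\in X^k).$$
This is enough, because applying $h$ to the equations defining $\xi\in P_k$ gives $E_k\xi=\xi$.

{\em Step 1: the relations.} Define a linear form $h$ on the free unital $*$-algebra with self-adjoint generators $x_{ij}$ by $h(x_{IJ})=(E_k)_{IJ}$. In particular $h(1)=1$. Multiplying a relation (\ref{rel}) by monomials on both sides amounts to tensoring $T$ with identities. So the ideal generated by the relations is spanned by the entries of the matrices $Sx^{\otimes k}-x^{\otimes l}S$, where $S:V_k\to V_l$ is a move. Applying $h$ to such a matrix gives $SE_k-E_lS$. Since $S$ and $S^*$ are both moves, $S$ maps $Q_k$ into $Q_l$ and $Q_k^\perp$ into $Q_l^\perp$, so this is zero.

Thus $h$ descends to the quotient $A$ by the relations. This is a $*$-algebra, because the relations (\ref{magic}) and $dv=vd$, with $d$ real, are stable under taking adjoints of entries.

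{\em Step 2: positivity.} Multiplying monomials by $\sum_jx_{ij}=1$ as often as needed, we can write any $a\in A$ as $a=\sum a_{IJ}x_{IJ}$, with all multi-indices of the same length $k$. Let $K'$ denote the multi-index $K$ read backwards, and identify $\xi\in V_{2k}$ with the matrix $(\xi(IK'))_{I,K\in X^k}$. The scalar product of $V_{2k}$ becomes the Hilbert-Schmidt one.

We claim that $Q_{2k}$ is a unital $*$-algebra of matrices. The identity matrix is obtained from $1$ by $k$ nested insertions of $M^*U$. If $\xi,\eta\in Q_{2k}$ then $\xi\otimes\eta\in Q_{4k}$, as we see by performing the moves which produce $\eta$ to the right of $\xi$. Applying $U^*M$ to the two middle factors, $k$ times in succession, gives the matrix product $\xi\eta$. Finally, a vector produced by moves is real, and the left-right mirror images of these moves produce its transpose. This proves the claim.

Let $\Gamma$ be the unitary group of the commutant of $Q_{2k}$, with its Haar probability measure. The map $\xi\mapsto\int_\Gamma u\xi u^*\,du$ is the orthogonal projection onto the commutant of $\Gamma$, so by the bicommutant theorem it is $E_{2k}$. Evaluating it on matrix units we get
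$$h(x_{IJ}x_{KL}^*)=(E_{2k})_{IK',JL'}=\int_\Gamma u_{IJ}\overline{u_{KL}}\,du,$$
and therefore
$$h(aa^*)=\int_\Gamma\Big|\sum_{I,J}a_{IJ}u_{IJ}\Big|^2du\geq0.$$

{\em Step 3: completion.} Consider the Hilbert space obtained from $A$ and the seminorm $\|a\|=h(a^*a)^{1/2}$. Each $x_{ij}$ is a self-adjoint idempotent of $A$, so $\|a\|^2=\|x_{ij}a\|^2+\|(1-x_{ij})a\|^2$, and left multiplication by $x_{ij}$ extends to an orthogonal projection. These projections satisfy (\ref{rel}), so they define a representation of $H(X,\D)$. The unit vector $1\in A$ gives the required state.
\end{proof}

\section{Products indexed by an ordered set}

Let $R$ be a finite partially ordered set, whose elements are called colors. A subset $\Lambda\subset R$ is a lower set if $q<r$ and $r\in\Lambda$ imply $q\in\Lambda$.

\begin{defi}
Let $X=\prod_{r\in R}Y_r$, where $Y_r$ has $n_r\geq 1$ elements. For a lower set $\Lambda$, let $e_\Lambda$ be the $0$--$1$ matrix of pairs of points of $X$ whose coordinates agree at all $r\in\Lambda$. We denote by $\D_R$ the set of these matrices.
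\end{defi}

These are the poset block structures of \cite{bprs}. The orbits of their classical symmetry groups on tuples are found in \cite{prs}, and the theorem below is a quantum counterpart of that computation. For a single color it is well known, see \cite{bc}.

A partition $p$ of $\{1,\ldots,k\}$ is noncrossing if there are no $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another. Given a set $Y$, let $\xi_p$ be the characteristic function of the tuples in $Y^k$ which are constant on each block of $p$.

\begin{defi}
A monotone family on $k$ points is a family $\pi=(\pi_r)_{r\in R}$ of noncrossing partitions of $\{1,\ldots,k\}$ such that $\pi_r$ refines $\pi_q$ whenever $q<r$. It defines a function $\xi_\pi=\bigotimes_r\xi_{\pi_r}$ on $X^k=\prod_rY_r^k$.
\end{defi}

\begin{theo}\label{product}
For $(X,\D_R)$, the space $P_k$ is spanned by the vectors $\xi_\pi$, where $\pi$ runs over the monotone families on $k$ points.
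\end{theo}

\begin{proof}
By theorem \ref{fixed} it suffices to show that, up to positive scalars, the vectors produced by moves are exactly the $\xi_\pi$.

The maps $U,U^*,M^*,M$ for $X$ are tensor products of the same maps for the sets $Y_r$. Up to a positive scalar, the corresponding moves act on $\xi_\pi$ by the following operations, performed in all colors at once: $U$ inserts a singleton, $U^*$ deletes a point, $M^*$ doubles a point within its block, and $M$ fuses two neighboring points, uniting their blocks. These operations create no crossings and respect refinement.

The matrix $e_\Lambda$ is the tensor product of identities for $r\in\Lambda$ and of matrices $\I=UU^*$ for $r\notin\Lambda$. So the corresponding move isolates a point, turning it into a singleton, in the colors outside $\Lambda$. Isolating makes a partition finer and $\Lambda$ is a lower set, so the family stays monotone. Thus moves produce only monotone families.

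For the converse, note first that moves can link two neighboring points in the colors of a lower set $\Lambda$, meaning that their blocks are united in these colors and nothing else changes. Indeed, we double the first point, isolate the copy in the colors outside $\Lambda$, and fuse the copy with the second point.

We now produce any monotone family $\pi$ on $k$ points by induction, the case $k=0$ being trivial. For $k\geq1$, add the $k-1$ new points $\frac32,\frac52,\ldots,k-\frac12$. In color $r$, declare an old point $a$ to be linked

(i) to $a+\frac12$, if $a$ is not the largest element of its block in $\pi_r$;

(ii) to $a-\frac12$, if $a$ is not the smallest element of its block in $\pi_r$.

If $a+\frac12$ is linked to both $a$ and $a+1$ then these are in the same block, since otherwise their blocks would cross. So each new point is linked to at most one block. Let $\sigma_r$ be the partition of the new points which groups those linked to the same block, and leaves the unlinked ones as singletons. It is noncrossing, being obtained from $\pi_r$ by doublings, insertions of singletons and deletions.

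Making $\pi_r$ coarser can only add links and make $\sigma_r$ coarser. Hence the colors in which a given link is present form a lower set, and $\sigma=(\sigma_r)$ is a monotone family on $k-1$ points. Starting from $\sigma$, insert the old points as singletons, make all the links, and delete the new points. In each color an old point has a link precisely when it is not a singleton of $\pi_r$, so the result is $\pi$.
\end{proof}

To state this in terms of planar algebras, we recall the definitions from \cite{jo} and \cite{bj}. A Temperley-Lieb diagram is a disc with $k$ shaded boundary arcs, whose $2k$ endpoints are paired by noncrossing strings. Grouping the arcs which border the same shaded region gives the usual bijection with noncrossing partitions $p$. Let $Y$ have $n$ elements, and normalize $V(Y)$ so that a closed string counts $\sqrt n$. The state sum defining $V(Y)$ puts one element of $Y$ on each shaded region, so the value of the diagram is a positive multiple of $\xi_p$. These values span $TL(n)$.

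In a Fuss-Catalan diagram on $s$ colors the boundary carries $k$ groups of points, each colored $1,\ldots,s,s,\ldots,1$, and the noncrossing strings pair points of the same color. Tangles act by gluing, with each of their strings replaced by $s$ parallel ones, and a closed string of color $r$ counts $\sqrt{n_r}$. The $\C^*$-planar algebra $FC(n_1,\ldots,n_s)$ is the span of these diagrams modulo the null space of the trace form $tr(b^*a)$. As in \cite{ba}, non-generic indices are allowed, and $FC(n)=TL(n)$. The correspondence with chains of partitions used below is known, see for instance \cite{sh}. We include the argument.

\begin{coro}\label{planar}
Let $R=\{1,\ldots,s\}$. The planar algebra of $(X,\D_R)$ is

(a) $TL(n_1)\otimes\ldots\otimes TL(n_s)$, if no two colors are comparable;

(b) $FC(n_1,\ldots,n_s)$, if $1<2<\ldots<s$.
\end{coro}

\begin{proof}
State sums factor over the coordinates, so $V(X)=V(Y_1)\otimes\ldots\otimes V(Y_s)$. In case (a) every family of noncrossing partitions is monotone, and theorem \ref{product} gives the result.

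For (b), the strings of color $r$ in a Fuss-Catalan diagram form a Temperley-Lieb diagram, with partition $\pi_r$ say. Keeping a single color commutes with gluing and with reflection. So the tensor product of the values of these $s$ diagrams, which is a positive multiple of $\bigotimes_r\xi_{\pi_r}$, defines a morphism of planar $*$-algebras into $V(X)$. This morphism preserves the trace form, which is positive definite on $V(X)$. Its kernel is therefore the null space, and its image is a copy of $FC(n_1,\ldots,n_s)$.

It remains to see that the families which occur are exactly the monotone ones. Every region of a diagram meets the boundary circle, where a point shaded for color $r+1$ is also shaded for color $r$. So the same holds inside the disc, and $\pi_{r+1}$ refines $\pi_r$. Conversely, given a monotone family, place the $k$ points on the circle and choose small numbers $\varepsilon_1>\ldots>\varepsilon_s>0$. Inside the disc, draw in color $r$ the curves at distance $\varepsilon_r$ from the convex hulls of the blocks of $\pi_r$. The hulls are disjoint for each $r$, and each hull for $r+1$ lies in a hull for $r$. So no curves meet, and we get a Fuss-Catalan diagram with the given partitions.
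\end{proof}

\section{Graphs with at most eight vertices}

We write $mK_l$ for the disjoint union of $m$ complete graphs with $l$ vertices each. The reduction to triangle-free graphs of valence $3$ in the next proof follows \cite{ba}. That case is then settled by looking at a shortest odd cycle.

\begin{theo}\label{list}
Let $X$ be a graph with $n\leq8$ vertices, all having the same valence and lying on the same number of triangles. Then $X$ or its complement is one of the following $20$ graphs.

(a) $nK_1$ with $1\leq n\leq8$, $2K_2$, $3K_2$, $4K_2$, $2K_3$, $2K_4$, or two squares.

(b) The $n$-gon with $5\leq n\leq8$, or the $8$-spoke wheel.

(c) The cube.
\end{theo}

\begin{proof}
Passing to the complement preserves the hypothesis, because the diagonal of $(\I-1-d)^3$ is again constant. So we may assume that the valence $k$ satisfies $2k+1\leq n$. For $k=0,1$ we get $nK_1$, $2K_2$, $3K_2$, $4K_2$. For $k=2$ we have $n\geq5$, and $X$ is a union of polygons, of which all or none are triangles. This leaves the $n$-gons, $2K_3$ and two squares.

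Let $k=3$. Then $n$ is even, so $n=8$. If each vertex lies on $t$ triangles then $t\leq3$ and $3$ divides $8t$. For $t=3$ we get $2K_4$, so we may assume that $t=0$. If $X$ is bipartite then both sides have $4$ vertices, and each vertex is joined to all but one of those on the other side. This is the cube.

Otherwise take a shortest odd cycle. It has no chord, so each of its vertices has exactly one neighbor outside it. Its length is not $7$, since the remaining vertex would have valence $7$. So it is a pentagon, and the other three vertices span $(9-5)/2=2$ edges, forming a path $a,b,c$. Label the pentagon $0,1,2,3,4$ in cyclic order, with $0$ adjacent to $b$. Each of $a,c$ is joined to two of $1,2,3,4$, and as there is no triangle these pairs are $\{1,3\}$ and $\{2,4\}$. So there is at most one such graph. The wheel has valence $3$, contains a pentagon and has no triangle, so it is this graph.
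\end{proof}

\begin{proof}[Proof of theorem 1]
The graphs in theorem \ref{list} and their complements are homogeneous. Together with corollary \ref{basic} (c) this proves the first assertion. Only the point and the pentagon have $2k+1=n$, and both are self-complementary, so there are $2\cdot20-2=38$ graphs in all.

By corollary \ref{basic} (a) it is enough to consider the $20$ listed graphs. The polygons and the wheel are covered by theorem \ref{polygon} and corollary \ref{wheel}. For $nK_1$, corollary \ref{planar} with one color gives $FC(n)$.

On the other graphs we choose coordinates. A vertex of $mK_l$ is given by its component and its position there. A vertex of the two squares is given by its square, its diagonal in that square, and its position on that diagonal. A vertex of the cube is given by its side of the bipartition and by the long diagonal through it, and two vertices are adjacent when both coordinates differ. We always have $e_\emptyset=\I$ and $e_R=1$. With $d_t$ as in corollary \ref{basic}, the remaining matrices are as follows.
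$$\begin{array}{l|l|l|l|l}
X&\mbox{order}&(n_r)&d&\mbox{other elements of }\D_R\\ \hline
mK_l&1<2&(m,l)&e_1-1&e_1=1+d\\
\mbox{two squares}&1<2<3&(2,2,2)&e_1-e_{12}&e_1=1+d+d_2,\ e_{12}=1+d_2\\
\mbox{cube}&\mbox{trivial}&(2,4)&\I-e_1-e_2+1&e_1=1+d_2,\ e_2=1+d_3
\end{array}$$

By the last two columns and corollary \ref{basic} (b), a magic biunitary commutes with $d$ if and only if it commutes with all of $\D_R$. Thus $H(X)=H(X,\D_R)$, and corollary \ref{planar} gives respectively $FC(m,l)$, $FC(2,2,2)$ and $TL(2)\otimes TL(4)$.
\end{proof}

We close with two complements, which are also in \cite{ba} and are not needed above.

\begin{rema}
Poincar\'e series.
\end{rema}

Let $c_k=\dim P_k$, with $k\geq1$. In the dihedral case $c_k$ is the number of orbits of $D_n$ on $k$-tuples, namely $(n^{k-1}+1)/2$ for $n$ odd and $(n^{k-1}+2^{k-1})/2$ for $n$ even. For the cube, the known dimensions of $TL(2)$ and $TL(4)$ multiply to $c_k=\frac{2^{k-1}}{k+1}\binom{2k}{k}$. For the Fuss-Catalan dimensions see \cite{bj}. Whatever the indices, theorem \ref{product} exhibits $c_k$ as the rank of the matrix
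$$\langle\xi_\pi,\xi_\sigma\rangle=\prod_rn_r^{|\pi_r\vee\sigma_r|},$$
where the exponent is the number of blocks of the join, taken among all partitions.

\begin{rema}
The Hopf algebra of the cube.
\end{rema}

Write the vertices as pairs $(a,i)\in Y_1\times Y_2$. Commutation with $e_1$ and $e_2$ says that
$$u_{ab}=\sum_{l}v_{ai,bl}=\sum_{l}v_{al,bj},\qquad w_{ij}=\sum_{c}v_{ai,cj}=\sum_{c}v_{ci,bj}$$
are well defined, independently of the other indices. The matrices $u,w$ are magic biunitaries, and multiplying inside row $(a,i)$ of $v$ gives $u_{ab}w_{ij}=v_{ai,bj}=w_{ij}u_{ab}$. Conversely, this formula turns two magic biunitaries which commute entrywise with each other into one which commutes with $e_1,e_2$. The two constructions are mutually inverse, so $H(X)=\C(\Z_2)\otimes H(4K_1)$.

\end{document}
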